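\documentclass[prb,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\ii}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\title{Multisolitons of the nonchiral intermediate long-wave equation\\ from a single Laurent expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berntson, Langmann, and Lenells that the nonchiral intermediate long-wave (ILW) equation has multisoliton solutions whose poles obey the hyperbolic or, in the periodic case, the elliptic Calogero-Moser-Sutherland (CMS) model. The wave equation and Newton's equations are both read off from the Laurent expansion of one meromorphic function. No addition formula, Fourier transform, or result on B\"acklund transformations is needed. We also show that the poles of real solutions cannot leave their strip, which the original proof had to assume, and that these solutions continue through pole collisions to all times.
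\end{abstract}

\maketitle

\section{Introduction}
A striking property of soliton equations of Benjamin-Ono (BO) type is that the poles of their multisoliton solutions move like the particles of a Calogero-Moser-Sutherland (CMS) model. For the BO equation itself this goes back to the 1970s, and the models are the rational and trigonometric ones.\cite{CLP79} Berntson, Langmann, and Lenells extended the correspondence to the hyperbolic and elliptic models with the nonchiral intermediate long-wave (ILW) equation, which they proposed for waves on two interacting edges of a quantum Hall system.\cite{BLL20}

While their theorem is simple to state, its proof has several layers. The integral operators are first diagonalized in Fourier space. The pole ansatz is then reduced to a first-order system by addition formulas, which acquire extra terms in the elliptic case. Finally, Newton's equations follow from Wojciechowski's theorem that this system is a B\"acklund transformation.\cite{W82} The same authors later gave proofs based on a Hirota form\cite{BLL1,BLL2} and a generalization with spin,\cite{BLL3} in which the B\"acklund property remains a separate step; for other derivations of that property see Refs.~[\onlinecite{KP17,Z19,IP23}]. Moreover, the solutions are obtained only as long as the poles stay in a certain strip. That they always do is left as a conjecture in Refs.~[\onlinecite{BLL20,BLL3}].

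In this paper we show that one computation can replace both the addition formulas and the B\"acklund theorem. The two components of the equation are the values of one meromorphic function $R$ on two horizontal lines. The first-order system says that $R$ has no poles, so $R=0$ by Liouville's theorem. Newton's equations then say that the constant terms in the Laurent expansions of $R$ vanish. The argument is the same in the hyperbolic and elliptic cases, and a few more lines show that the poles of real solutions stay in the strip.

The ingredients have precedents. Meromorphic functions with poles at the particle positions, and the complex Burgers-type equation they obey, are used in CMS hydrodynamics.\cite{SAX08,ABW09} The contour argument in Section~\ref{sec:op} is that of Refs.~[\onlinecite{BLL1,BLL2}]. Closest to our key step is a lemma of Arbarello, Krichever, and Marini,\cite{AKM06,K05} who obtain CMS equations from three Laurent coefficients of a linear Schr\"odinger equation. The equation $R=0$ is a Riccati form of that linear equation. Our observation is that, in this form, one expansion proves both halves of the multisoliton theorem.

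\paragraph*{Plan.} Section~\ref{sec:eq} defines the equations. We state and prove the theorem in the hyperbolic case in Section~\ref{sec:hyp}, and in the elliptic case in Section~\ref{sec:ell}. Section~\ref{sec:final} contains remarks on the hypotheses. Appendix~\ref{app:A}, which is not needed for the theorem, continues the solutions past times at which Newton's equations become singular.

\section{Nonchiral ILW equation and CMS models}
\label{sec:eq}
Fix $\delta>0$. The nonchiral ILW equation for $u(x,t)$ and $v(x,t)$ is
\begin{equation}
\label{ILW}
\begin{split}
&u_t+2uu_x+Tu_{xx}+\tilde Tv_{xx}=0,\\
&v_t-2vv_x-Tv_{xx}-\tilde Tu_{xx}=0,
\end{split}
\end{equation}
where
\begin{equation}
\label{TT}
(Tf)(x)=\frac1\pi\,\pv\int\kappa(x'-x)f(x')\,dx',\qquad
(\tilde Tf)(x)=\frac1\pi\int\kappa(x'-x+\ii\delta)f(x')\,dx'.
\end{equation}
The kernel $\kappa$, a companion function $\alpha$, and their set of poles $\Lambda$ are as follows.

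In the \emph{hyperbolic case}, the integrals are over $\R$, and
\begin{equation}
\kappa(z)=\alpha(z)=\frac{\pi}{2\delta}\coth\Bigl(\frac{\pi z}{2\delta}\Bigr),\qquad \Lambda=2\ii\delta\Z .
\end{equation}
As $\Re z\to\pm\infty$, $\alpha$ is bounded and its derivatives decay exponentially.

In the \emph{elliptic case}, $u$ and $v$ have period $L>0$, the integrals are over one period, and
\begin{equation}
\kappa(z)=\zeta(z)-\frac{\zeta(L/2)}{L/2}\,z,\qquad
\alpha(z)=\zeta(z)-\frac{\zeta(\ii\delta)}{\ii\delta}\,z,\qquad \Lambda=L\Z+2\ii\delta\Z,
\end{equation}
with $\zeta$ the Weierstrass function of the lattice $\Lambda$. These are the functions $\zeta_1$ and $\zeta_2$ of Ref.~[\onlinecite{BLL20}]. Both have elliptic derivatives, and $\kappa$ is $L$-periodic.

In both cases, $\kappa$ and $\alpha$ are odd and real on the real axis, their only singularities are simple poles of residue $1$ at $\Lambda$, and $\alpha$ is $2\ii\delta$-periodic. The main text uses no other properties of these functions.

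The CMS model is given by Newton's equations
\begin{equation}
\label{Newton}
\ddot z_j=-4\sum_{k\neq j}V'(z_j-z_k),\qquad V=-\alpha'.
\end{equation}
Thus $V(r)=(\pi/2\delta)^2\sinh^{-2}(\pi r/2\delta)$ in the hyperbolic case, and $V'=\wp'$ in the elliptic case. For \eqref{Newton} to make sense, the positions $z_j\in\C$ must be \emph{distinct}, by which we always mean distinct modulo $\Lambda$.

\section{Results: Hyperbolic case}
\label{sec:hyp}
\subsection{Multisoliton solutions}
Let $S$ be the strip $\delta/2<\Im z<3\delta/2$. The multisoliton theorem of Ref.~[\onlinecite{BLL20}], supplemented by the confinement of the poles, reads as follows.

\medskip\noindent
{\em (A) Let $N\geq1$ and let $a_1,\ldots,a_N\in S$ be distinct. Let $z_j(t)$ be the solution of \eqref{Newton} with $z_j(0)=a_j$ and
\begin{equation}
\label{dotz}
\dot z_j(0)=2\ii\sum_{k\neq j}^N\alpha(a_j-a_k)-2\ii\sum_{k=1}^N\alpha(a_j-\bar a_k+\ii\delta),
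\end{equation}
and let $I$ be its maximal interval of existence. Then, for all $t\in I$, the poles $z_j(t)$ lie in $S$ and
\begin{equation}
\label{soliton}
\begin{pmatrix}u\\ v\end{pmatrix}
=\ii\sum_{j=1}^N\begin{pmatrix}\alpha(x-z_j(t)-\ii\delta/2)\\ -\alpha(x-z_j(t)+\ii\delta/2)\end{pmatrix}+\mathrm{c.c.}
\end{equation}
solves \eqref{ILW}.}
\medskip

It costs nothing to treat complex solutions as well. Consider
\begin{equation}
\label{ansatz}
\begin{pmatrix}u\\ v\end{pmatrix}
=\ii\sum_{j=1}^N\begin{pmatrix}\alpha(x-z_j-\ii\delta/2)\\ -\alpha(x-z_j+\ii\delta/2)\end{pmatrix}
-\ii\sum_{j=1}^M\begin{pmatrix}\alpha(x-w_j+\ii\delta/2)\\ -\alpha(x-w_j-\ii\delta/2)\end{pmatrix}
\end{equation}
and the first-order system
\begin{equation}
\label{BT}
\begin{split}
\dot z_j&=2\ii\sum_{k\neq j}^N\alpha(z_j-z_k)-2\ii\sum_{k=1}^M\alpha(z_j-w_k+\ii\delta),\\
\dot w_j&=-2\ii\sum_{k\neq j}^M\alpha(w_j-w_k)+2\ii\sum_{k=1}^N\alpha(w_j-z_k+\ii\delta).
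\end{split}
\end{equation}

\medskip\noindent
{\em (B) Let $N,M\geq0$. Suppose that $(z_j)_{j=1}^N$ and $(w_j)_{j=1}^M$ each solve \eqref{Newton} on an interval $J\ni0$, with $z_j(t)\in S$ and $\bar w_j(t)\in S$ for $t\in J$. If \eqref{BT} holds at $t=0$, then it holds on $J$, and \eqref{ansatz} solves \eqref{ILW} on $J$.}

\subsection{Derivation of multisoliton solutions}
\label{sec:proof}
We prove (B) in three steps and then deduce (A). First we combine the two families of poles: let $\xi_j=z_j+\ii\delta/2$, $m_j=1$ for $j\leq N$, and $\xi_{N+j}=w_j-\ii\delta/2$, $m_{N+j}=-1$ for $j\leq M$. The $\xi_j$ are distinct, since the two families lie in strips that are disjoint modulo $2\ii\delta$. For complex $x$, define
\begin{equation}
\label{WQR}
W=\sum_jm_j\alpha(x-\xi_j),\qquad Q=\sum_j\alpha(x-\xi_j),\qquad R=\ii W_t-(W^2)_x-Q_{xx}.
\end{equation}
The ansatz \eqref{ansatz} is $u(x)=\ii W(x)$, $v(x)=-\ii W(x+\ii\delta)$. The system \eqref{BT} is
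\begin{equation}
\label{first}
\dot\xi_j=2\ii\beta_j,\qquad \beta_j\equiv\sum_{k\neq j}m_k\alpha(\xi_j-\xi_k),
\end{equation}
and the two sets of Newton's equations are
\begin{equation}
\label{second}
\ddot\xi_j=2\sum_{k\neq j}(1+m_jm_k)\,\alpha''(\xi_j-\xi_k).
\end{equation}

\subsubsection{Integral operators}
\label{sec:op}
We claim: {\em For any motion of the poles inside their strips, the left-hand sides of \eqref{ILW} equal $R(x)$ and $-R(x+\ii\delta)$.}

Let $f_c(x)=\alpha''(x-c)$. Put $\sigma(c)=1$ if $\delta<\Im c<2\delta$ and $\sigma(c)=-1$ if $0<\Im c<\delta$, modulo $2\delta$. With $\sigma=\sigma(c)$, the function $f_c$ has no pole in the closed strip between $\R$ and $\R+\ii\sigma\delta$. Integrate $\kappa(x'-x)f_c(x')$ around this strip. The ends contribute nothing, and the only singularity is the simple pole at $x'=x$ on the boundary, which contributes half a residue:
\begin{equation}
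\label{Cauchy}
\pv\int\kappa(x'-x)f_c(x')\,dx'-\int\kappa(x'-x+\ii\sigma\delta)f_c(x'+\ii\sigma\delta)\,dx'=\ii\pi\sigma f_c(x).
\end{equation}
By periodicity we may replace $\ii\sigma\delta$ by $\ii\delta$ in the second integral, and so
\begin{equation}
\label{eigen}
Tf_c-\tilde Tf_{c-\ii\delta}=\ii\sigma(c)f_c .
\end{equation}
Now $u_{xx}=\ii\sum_jm_jf_{\xi_j}$ and $v_{xx}=-\ii\sum_jm_jf_{\xi_j-\ii\delta}$, while the strip conditions give $\sigma(\xi_j)=m_j$ and $\sigma(\xi_j-\ii\delta)=-m_j$. Using \eqref{eigen} for $c=\xi_j$ and for $c=\xi_j-\ii\delta$, we find
\begin{equation}
\label{disp}
Tu_{xx}+\tilde Tv_{xx}=-Q_{xx}(x),\qquad Tv_{xx}+\tilde Tu_{xx}=-Q_{xx}(x+\ii\delta).
\end{equation}
Inserting this in \eqref{ILW} proves the claim.

\subsubsection{Laurent expansion}
\label{sec:Laurent}
The key step is the following: {\em Every solution of \eqref{first} satisfies both $R=0$ and \eqref{second}.}

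Fix $j$ and expand in $y=x-\xi_j(t)$:
\begin{equation}
W=\frac{m_j}{y}+\beta_j+\gamma_jy+d_jy^2+O(y^3),\qquad Q_{xx}=\frac{2}{y^3}+q_j+O(y).
\end{equation}
Since $\alpha$ is odd, the $j$th terms in \eqref{WQR} contribute no even powers of $y$. Hence $\beta_j$ is as in \eqref{first}, and
\begin{equation}
\label{dq}
2d_j=\sum_{k\neq j}m_k\alpha''(\xi_j-\xi_k),\qquad q_j=\sum_{k\neq j}\alpha''(\xi_j-\xi_k).
\end{equation}
The value of $\gamma_j$ will not matter. Using $y_t=-\dot\xi_j$ and $m_j^2=1$,
\begin{equation*}
W_t=\frac{m_j\dot\xi_j}{y^2}+\dot\beta_j-\gamma_j\dot\xi_j+O(y),\qquad
(W^2)_x=-\frac2{y^3}-\frac{2m_j\beta_j}{y^2}+2m_jd_j+2\beta_j\gamma_j+O(y),
\end{equation*}
and therefore
\begin{equation}
\label{key}
R=\Bigl(\frac{m_j}{y^2}-\gamma_j\Bigr)\bigl(\ii\dot\xi_j+2\beta_j\bigr)+\bigl(\ii\dot\beta_j-2m_jd_j-q_j\bigr)+O(y).
\end{equation}

By \eqref{first}, the first term vanishes for every $j$. As $R$ is $\Lambda$-periodic, it is thus entire. It tends to zero as $\Re x\to\pm\infty$, so $R=0$ by Liouville's theorem. But then the second term in \eqref{key} vanishes too. Since $\ii\dot\beta_j=\ddot\xi_j/2$, this says $\ddot\xi_j=2(2m_jd_j+q_j)$, which by \eqref{dq} is \eqref{second}.

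\subsubsection{Initial conditions}
Let $\xi(t)$ be the solution of \eqref{second} given in (B). The set of $t\in J$ at which \eqref{first} holds is closed and contains $0$. It is also open. Indeed, if $t_0$ belongs to it, solve \eqref{first} near $t_0$ with initial value $\xi(t_0)$. By Section~\ref{sec:Laurent}, the result solves \eqref{second}, with the same positions and velocities as $\xi$ at $t_0$, and so it coincides with $\xi$ near $t_0$. Thus \eqref{first} holds on all of $J$. Hence $R=0$, and (B) follows from Section~\ref{sec:op}.

\subsubsection{Real solutions}
In the situation of (A), set $M=N$ and $w_j=\bar z_j$. Then the $w_j$ solve \eqref{Newton}, the ansatz \eqref{ansatz} is \eqref{soliton}, and \eqref{BT} at $t=0$ consists of \eqref{dotz} and its complex conjugate. So (B) applies on the largest interval $J\subset I$ containing $0$ on which all $z_j$ lie in $S$. It remains to show that $J=I$.

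Otherwise $J$ has an endpoint $t_*\in I$, at which some $z_j$ is on the boundary of $S$. Then $z_j-\bar z_j+\ii\delta\in\Lambda$ at $t_*$. For $k\neq j$, on the other hand,
\begin{equation*}
z_j-\bar z_k+\ii\delta=(z_j-\bar z_j+\ii\delta)+\overline{(z_j-z_k)}\notin\Lambda
\end{equation*}
at $t_*$, because the poles are distinct on $I$. Thus exactly one term in the formula \eqref{BT} for $\dot z_j$ diverges as $t\to t_*$. This is impossible, since $\dot z_j$ is continuous on $I$. The proof of (A) is complete.

\section{Results: Elliptic case}
\label{sec:ell}
The periodic result has the same form: {\em In the elliptic case, (A) holds as stated and (B) holds for $M=N$, and the solutions are $L$-periodic.}

Since $\alpha(z+L)-\alpha(z)$ is constant and $\sum_jm_j=0$, the function $W$ is elliptic. Hence $u$ and $v$ are $L$-periodic, and $R$ is elliptic. Only two places in Section~\ref{sec:proof} need a comment.

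First, \eqref{Cauchy} is obtained by integrating around one period of the strip, centered at $x$; the two ends cancel because $\kappa$ and $f_c$ are $L$-periodic. Replacing $\ii\sigma\delta$ by $\ii\delta$ may change $\kappa$ by a constant, but this has no effect since $f_c$, the derivative of an elliptic function, has mean zero.

Second, Liouville's theorem shows at first only that $R$ is constant in $x$. However,
\begin{equation}
R=-\partial_x\Bigl(\ii\sum_jm_j\dot\xi_j\,\alpha(x-\xi_j)+W^2+Q_x\Bigr)
\end{equation}
is the derivative of a $2\ii\delta$-periodic function, so the constant is zero.

The rest of the proof applies word for word.

\section{Final remarks}
\label{sec:final}
We derived the multisoliton solutions of the nonchiral ILW equation from the theorems of Cauchy and Liouville, uniqueness for ordinary differential equations, and the expansion \eqref{key}. The B\"acklund property of \eqref{BT} is a byproduct. The elliptic case needs no extra computation because we never multiply out products of $\alpha$-functions with different poles.

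The strip conditions in (B) cannot be dropped. The complex solutions in Appendix~A of Ref.~[\onlinecite{BLL20}] are stated under the weaker condition that no pole lies on the lines $\Im z\in\delta/2+\delta\Z$, but the sign in \eqref{eigen} depends on the strip. For example, in the hyperbolic case with $N=1$, $M=0$, and $z_1=0$, the left-hand side of the first equation in \eqref{ILW} is $2\alpha''(x-\ii\delta/2)\neq0$.

Confinement is a property of real solutions only. For $N=M=1$, the system \eqref{BT} gives $\dot z_1=\dot w_1=-2\ii\alpha(z_1-w_1+\ii\delta)$. This velocity is constant and in general not real, so the poles leave their strips in finite time.

Finally, the interval $I$ in (A) need not be $\R$, because poles can collide. This is a singularity of Newton's equations but not of the waves, as we show in Appendix~\ref{app:A}. It would be interesting to know whether the method also shortens the proofs for the spin equations of Ref.~[\onlinecite{BLL3}].

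\appendix
\section{Pole collisions}
\label{app:A}
We prove the following supplement to (A), in both the hyperbolic and the elliptic case. In the latter, $S$ is taken modulo $L$. Let $\cM$ be the space of unordered $N$-tuples of points of $S$, with repetitions allowed.

\medskip\noindent
{\em (C) Through any point of $\cM$ there is a curve $\{z_j(t)\}$ in $\cM$, defined for all $t\in\R$, for which \eqref{soliton} is a smooth solution of \eqref{ILW}. Whenever the poles are distinct, they satisfy \eqref{BT} with $w_j=\bar z_j$, and \eqref{Newton}.}
\medskip

In particular, the solution in (A) extends to all times. Passing through collisions by means of symmetric functions is a familiar idea for the rational CMS model and the BO equation.\cite{Wi98,S21} The estimate below is a substitute for the conservation of $\int u^2dx$ by the BO equation.

\subsection{Continuation}
Set $M=N$ and $w_j=\bar z_j$. In the elliptic case, \eqref{soliton} and \eqref{BT} are unchanged under $z_k\to z_k+L$, and near a given tuple we choose representatives in $\C$ such that congruent points of that tuple are equal. The power sums $s_n=\sum_jz_j^n$, $n=1,\ldots,N$, are then local coordinates on $\cM$. We use the standard fact that a holomorphic function of $(z_j)$ and $(w_j)$ that is symmetric in each family is a holomorphic function of the power sums of the two families.

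For distinct poles and any $n\geq1$, \eqref{BT} gives
\begin{equation}
\label{sn}
\dot s_n=2\ii n\sum_{j<k}\bigl(z_j^{n-1}-z_k^{n-1}\bigr)\alpha(z_j-z_k)-2\ii n\sum_{j,k}z_j^{n-1}\alpha(z_j-\bar z_k+\ii\delta).
\end{equation}
The singularities of the first sum at $z_j=z_k$ are removable. The second sum is regular, since $2\delta<\Im(z_j-\bar z_k+\ii\delta)<4\delta$. Thus \eqref{BT} extends to a real-analytic vector field on $\cM$. Likewise, $W$ and $Q$, evaluated at $x$ or $x+\ii\delta$ with $x$ real, are real-analytic on $\R\times\cM$.

Interpret $\partial_t$ as this vector field. Then $R(x)=R(x+\ii\delta)=0$ for tuples of distinct points by Section~\ref{sec:Laurent}, and hence on all of $\cM$ by continuity. The derivation of \eqref{disp} does not require distinct poles. So every integral curve gives a solution of \eqref{ILW}, and it suffices to show that an integral curve stays in a compact subset of $\cM$ on bounded time intervals.

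\subsection{Bounds on the poles}
Let $P(x,y)=-2\,\Im\alpha(x+\ii y)$ for $0<y<\delta$. Then \eqref{soliton} reads
\begin{equation}
\label{Poisson}
u=\sum_jP\bigl(x-\Re z_j,\tfrac32\delta-\Im z_j\bigr),\qquad v=\sum_jP\bigl(x-\Re z_j,\Im z_j-\tfrac12\delta\bigr).
\end{equation}
In the hyperbolic case,
\begin{equation}
P(x,y)=\frac\pi\delta\,\frac{\sin(\pi y/\delta)}{\cosh(\pi x/\delta)-\cos(\pi y/\delta)}>0,\qquad \int P\,dx=2\pi\Bigl(1-\frac y\delta\Bigr).
\end{equation}
The elliptic $\alpha$ is the symmetric sum of the translates of the hyperbolic one by $L\Z$: the difference is odd, $2\ii\delta$-periodic, and has an entire elliptic derivative, so it vanishes. Hence the elliptic $P$ is also positive, with the same integral over a period. In both cases $u,v>0$ and $\int u\,dx,\int v\,dx\leq2\pi N$. Moreover, $\int P^2dx\to\infty$ as $y\downarrow0$, because $P=2y/(x^2+y^2)+O(1)$ near the origin.

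On the line, $u$, $v$, and their $x$-derivatives decay exponentially, locally uniformly in $t$, and so do $u_t$ and $v_t$ by \eqref{ILW} and \eqref{disp}. We may thus differentiate under the integral and integrate by parts. Since $T$ is a convolution with an odd kernel, $\int uTu_{xx}\,dx=0$. Therefore
\begin{equation}
\frac{d}{dt}\int u^2dx=-2\int u\,\tilde Tv_{xx}\,dx=-\frac2\pi\iint u(x)\,\kappa''(x'-x+\ii\delta)\,v(x')\,dx'dx .
\end{equation}
The right-hand side is bounded in modulus by $8\pi N^2\sup_{x\in\R}|\kappa''(x+\ii\delta)|<\infty$, and the same bound holds for $v$. So $\int u^2dx$ and $\int v^2dx$ grow at most linearly in $|t|$. As all terms in \eqref{Poisson} are positive, the poles remain in a closed substrip of $S$ on bounded time intervals. This proves (C) in the elliptic case.

In the hyperbolic case we must also bound the real parts. On a bounded time interval, the factors $\alpha(z_j-\bar z_k+\ii\delta)$ are now bounded, and $|z\alpha(z)|\leq C(1+|z|)$ for $|\Im z|\leq\delta$. Since $\sum_j|z_j|^2=\Re s_2+2\sum_j(\Im z_j)^2$, Eq.~\eqref{sn} gives $|\dot s_2|\leq C'(1+|s_2|)$. By Gr\"onwall's inequality, $s_2$ and hence all $z_j$ are bounded. This completes the proof of (C).

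Collisions do occur. For $N=2$ and $z_1(0)=z_2(0)$, Eq.~\eqref{sn} shows that $(z_1-z_2)^2=2s_2-s_1^2$ has derivative $8\ii$ at $t=0$. The poles at a slightly earlier time are thus distinct, and they provide initial data for (A) with $I\neq\R$.

\end{document}
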